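\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\Cscr{\mathscr{C}}
\newcommand\R{\mathbb{R}}
\newcommand\bn{\mathbf{n}}
\newcommand\dist{\mathrm{dist}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Hess{\mathrm{Hess}}

\begin{document}
\title[Domains without minimal submanifolds of slow growth]
{Domains without $p$-parabolic minimal submanifolds and a halfspace
theorem under subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $3\le n\le 7$, and let $\Omega\subsetneq\R^n$ be a mean convex domain with
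$\Cscr^2$ boundary. Suppose that $\Omega$ contains an immersed minimal hypersurface
which is $p$-parabolic for some finite $p\ge2$, or is complete with subexponential
volume growth. We prove that $\Omega$ then contains its convex hull, and hence a
hyperplane. No properness, curvature bound, or tubular neighbourhood is assumed.
The statement fails for every $n\ge8$. In all dimensions and codimensions,
we exclude $p$-parabolic minimal submanifolds from $m$-convex domains
under a scale invariant nonflatness condition at infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hoffman and Meeks \cite{HM} proved in 1990 that disjoint properly immersed minimal
surfaces in $\R^3$ are parallel planes. Their method is to place a stable minimal
surface between the two; see Espinar and Rosenberg \cite{ER} for this construction
in higher dimensions. If one of the surfaces is not proper, it may accumulate on
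the other and leave no room in between. This difficulty has been overcome for
parabolic surfaces. Bessa, Jorge, and Pessoa \cite{BJP} showed that they meet every
complete nonflat minimal surface of bounded curvature in $\R^3$.
Forstneri\v c \cite[Theorem 2.1]{F} excluded parabolic minimal submanifolds of
dimension at least $m$ from every $m$-convex domain in $\R^n$ whose boundary has
positive reach and is not $m$-flat near infinity. Recently, Colding and Minicozzi
\cite{CM} found that if $d$ is the distance to a proper minimal hypersurface
in $\R^n$, then $d^{1/(n-1)}$ is superharmonic on any minimal hypersurface
disjoint from it. Thus, curvature bounds are not needed in the parabolic case.
Related maximum principles at infinity are due to Neel \cite{Neel} and to
Gama, de Lira, Mari, and de Medeiros \cite{GLMM}.

Parabolicity, however, is a severe restriction. For a minimal immersion
$f:R\to\R^n$ of an $m$-dimensional manifold we have
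\[
  \Delta (1+|f|^2)^{-1/2}\le -m(1+|f|^2)^{-3/2}+3|f|^2(1+|f|^2)^{-5/2},
\]
and the right-hand side is negative if $m\ge3$. Hence no minimal submanifold of
dimension at least three, complete or not, is parabolic, and the content of
\cite[Theorem 2.1]{F} lies in the case of surfaces. Even there, parabolicity
may fail as soon as the area grows cubically.

The purpose of this paper is to replace parabolicity by much weaker conditions,
which hold in particular for all complete submanifolds of polynomial volume growth.
For hypersurfaces we obtain a complete answer in the largest possible range of
dimensions. If $n\le7$, a mean convex domain in $\R^n$ contains a $p$-parabolic minimal
hypersurface for some $p$, or a complete one of subexponential volume growth, precisely
when it contains a hyperplane (Theorem \ref{th:main}). This gives a strong halfspace
theorem in which one of the hypersurfaces need not be proper, parabolic, or of bounded
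curvature (Corollaries \ref{cor:main} and \ref{cor:main3}). To our knowledge, it is
new also in $\R^3$. Theorem \ref{th:codim} treats all dimensions and codimensions
under a nonflatness condition at infinity.

The manifolds in question generally carry many positive superharmonic functions, so
superharmonicity of a power of the distance does not suffice. The main new point is
that a mean convex hypersurface on which such a minimal hypersurface accumulates
from the inner side must be minimal and \emph{stable}
(Proposition \ref{prop:stable}). This allows us to use the stable Bernstein theorem,
whose last case was settled by Hong, Li, and Wang \cite{HLW}.

\section{Excluding minimal submanifolds of slow growth}\label{sec:main}

Throughout the paper, $R$ is a connected manifold without boundary, endowed with the
metric induced by a minimal immersion $f:R\to\R^n$. For $2\le p<\infty$, the
manifold $R$ is \emph{$p$-parabolic} if every compact set $K\subset R$ satisfies
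\[
  \inf_\chi\int_R|\nabla\chi|^p=0,
\]
where $\chi:R\to[0,1]$ ranges over the compactly supported Lipschitz functions equal
to $1$ on $K$. For $p=2$ this is the usual parabolicity. A complete manifold whose
geodesic balls $B_r$ about a fixed point have volume $O(r^p)$ is $p$-parabolic;
see \cite{Troyanov}.

Let $\Omega\subset\R^n$ be a domain with $\Cscr^2$ boundary, and let
$\nu_1\le\cdots\le\nu_{n-1}$ be the principal curvatures of $b\Omega$ with respect
to the inner normal. The domain is \emph{$m$-convex} if $\nu_1+\cdots+\nu_m\ge0$
on $b\Omega$, and \emph{mean convex} if this holds for $m=n-1$.
Our main result is proved in Section \ref{sec:proof}.

\begin{theorem}\label{th:main}
Let $3\le n\le7$. Let $\Omega\subsetneq\R^n$ be a mean convex domain with $\Cscr^2$
boundary, or a component of the complement of a properly immersed minimal
hypersurface. Assume that $f:R\to\Omega$ is an immersed minimal hypersurface
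satisfying one of the following conditions.
\begin{enumerate}[\rm (a)]
\item $R$ is $p$-parabolic for some $p\in[2,\infty)$.
\item $R$ is complete and $\liminf_{r\to\infty}r^{-1}\log\mathrm{Vol}(B_r)=0$.
\item $f$ is proper as a map to $\R^n$.
\end{enumerate}
Then the convex hull of $f(R)$ is contained in $\Omega$, and it is a hyperplane,
an open slab, or an open halfspace. Consequently, such a hypersurface exists in
$\Omega$ if and only if $\Omega$ contains an affine hyperplane.
\end{theorem}

The new cases are (a) and (b). Case (c) is essentially the argument of \cite{HM}
combined with the stable Bernstein theorem, and we include it since it requires
no extra work.

The bound $n\le7$ is optimal. One side of the Simons cone in $\R^8$ is foliated by the
dilates of a smooth, properly embedded, area minimizing hypersurface $\Sigma$
asymptotic to the cone \cite{BDG,HS}. The component $\Omega$ of
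$\R^8\setminus\Sigma$ containing $2\Sigma$ lies on one side of the cone, so it
contains no hyperplane. Yet $2\Sigma$ has Euclidean volume growth, so it
satisfies (a) with $p=7$, as well as (b) and (c). For $n>8$, take products with
$\R^{n-8}$.

\begin{corollary}\label{cor:main}
Let $M$ be a connected properly immersed minimal hypersurface in $\R^n$, $3\le n\le7$,
and let $f:R\to\R^n$ be a minimal hypersurface satisfying {\rm (a)} or {\rm (b)}.
Then either $f(R)$ meets $M$, or the two lie in opposite closed halfspaces
bounded by the same hyperplane.
\end{corollary}

A proper minimal surface in a halfspace of $\R^3$ is a plane \cite{HM}.
Together with Remark \ref{rem:branch} on branch points, this gives the following.

\begin{corollary}\label{cor:main3}
A possibly branched minimal surface in $\R^3$ which is complete with subexponential
area growth, or is $p$-parabolic for some $p\in[2,\infty)$, meets every nonflat
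properly immersed minimal surface.
\end{corollary}

The case $p=2$ answers \cite[Problem 2.5]{F}; this case can also be deduced from
the inequality in \cite{CM}.

For $n\ge4$ the catenoid in $\R^n$ lies in a slab. The side containing its axis
satisfies all hypotheses of \cite[Theorem 2.1]{F} with $m=n-1$, but it contains
hyperplanes, which are $m$-parabolic. A general extension of that theorem to $p>2$
therefore needs a quantitative form of nonflatness. We prove one in
Section \ref{sec:codim}.

\begin{theorem}\label{th:codim}
Let $2\le m\le k<n$, and let $\Omega\subsetneq\R^n$ be an $m$-convex domain with
$\Cscr^2$ boundary. Set $\kappa=(\nu_1^2+\cdots+\nu_m^2)^{1/2}$ on $b\Omega$.
\begin{enumerate}[\rm (i)]
\item If $2\le p<\infty$ and
\begin{equation}\label{eq:nonflat}
  \liminf_{b\Omega\ni x\to\infty}|x|^2\kappa(x)^2>\frac{(p-2)^2}{4},
\end{equation}
then $\Omega$ contains no $p$-parabolic immersed minimal submanifold of dimension $k$.
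\item If $\liminf_{b\Omega\ni x\to\infty}\kappa(x)>0$, then $\Omega$ contains no
immersed minimal submanifold of dimension $k$ satisfying condition {\rm (b)}.
\end{enumerate}
\end{theorem}

Again, nothing is assumed about the reach of $b\Omega$. For $p=2$, a single boundary
point with $\kappa\ne0$ suffices in place of \eqref{eq:nonflat}, which recovers
\cite[Theorem 2.1]{F}; see Remark \ref{rem:p2}. In the above example in $\R^8$ we have
$m=p=7$ and $|x|^2\kappa^2\to6$, while the constant in \eqref{eq:nonflat} is $25/4$.
Hence the order of decay in \eqref{eq:nonflat} cannot be improved in general, and
in this case the constant cannot be lowered below $6$. We do not claim that the
constant is optimal, and we leave the following questions open.

\begin{problem}
Does Theorem \ref{th:main} hold for every $(n-1)$-convex domain in the sense of
\cite{HL}, without boundary regularity? If a $2$-convex domain in $\R^n$, $n\ge4$,
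contains a complete minimal surface of polynomial area growth, must it contain
an affine $2$-plane?
\end{problem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first isolate the only property of $f$ which will be used.

\begin{definition}
The immersion $f:R\to\R^n$ is \emph{of subexponential type} if for every ball
$B\subset\R^n$, compact set $K\subset R$, and $\epsilon>0$ there is a compactly
supported Lipschitz function $\eta$ on $R$ such that $\eta\ge1$ on $K$ and
\begin{equation}\label{eq:type}
  \int_{f^{-1}(B)}\bigl(|\nabla\eta|^2-\epsilon\eta^2\bigr)_+<\epsilon .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:type}
In any dimension and codimension, each of the conditions {\rm (a)--(c)} implies that
$f$ is of subexponential type. In cases {\rm (a)} and {\rm (b)} one may take $B=\R^n$.
\end{lemma}

\begin{proof}
In case (a), let $\eta=\chi^{p/2}$. By Young's inequality,
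$|\nabla\eta|^2\le\epsilon\eta^2+C_{p,\epsilon}|\nabla\chi|^p$.
In case (b), let $\varrho$ be the intrinsic distance from the centre of $B_r$, and set
\[
  a=\sqrt{\epsilon/2},\qquad c=2\max_K e^{a\varrho},\qquad
  \eta=c\,(e^{-a\varrho}-e^{-ar})_+ .
\]
For large $r$ we have $\eta\ge1$ on $K$. On $B_r$ we have
$|\nabla\eta|^2\le a^2(\eta+ce^{-ar})^2\le\epsilon\eta^2+\epsilon c^2e^{-2ar}$,
and $e^{-2ar}\mathrm{Vol}(B_r)\to0$ along a sequence $r\to\infty$.
In case (c), take $\eta=1$ near the compact set $K\cup f^{-1}(\overline B)$.
\end{proof}

\begin{remark}\label{rem:branch}
The same functions are available on a branched minimal surface. Since points have zero
capacity, multiplying $\eta$ by logarithmic cutoffs at the branch points changes it
arbitrarily little in $W^{1,2}$. Hence, after the branch points are deleted,
the surface is an immersed one of subexponential type.
\end{remark}

The next two lemmas are in the spirit of the theorems of Shnol and of Brooks
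\cite{Brooks} relating growth to the spectrum.

\begin{lemma}\label{lem:hardy}
Let $h<0$ be a locally Lipschitz function on a Riemannian manifold $W$ such that,
in the weak sense,
\[
  -\mathrm{div}(\omega\nabla h)\ge\omega\,(V+\beta|\nabla h|^2),
\]
where $\omega>0$ is continuous, and $V\ge0$ and $\beta>0$ are measurable. If $\eta$ is
locally Lipschitz and $\mathrm{supp}\,\eta\cap\{h\le-t\}$ is compact for all $t>0$,
then
\[
  \int_W\omega V\eta^2\le\int_W\omega\beta^{-1}|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,-2t]$ and
$\zeta=0$ on $[-t,0]$. Test the inequality with $\zeta(h)\eta^2$. The term containing
$\zeta'$ is nonpositive, so
\begin{align*}
  \int\omega\zeta(h)\eta^2(V+\beta|\nabla h|^2)
  &\le2\int\omega\zeta(h)\,\eta\,\nabla\eta\cdot\nabla h\\
  &\le\int\omega\zeta(h)\bigl(\beta\eta^2|\nabla h|^2+\beta^{-1}|\nabla\eta|^2\bigr).
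\end{align*}
Cancel the common term, which is finite by the first inequality, and let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $f$ be of subexponential type. Let $\pi:W\to R$ be a local isometry with fibres of
bounded cardinality such that $f\circ\pi$ is bounded. Suppose that $0<u<v$ are bounded
$\Cscr^2$ functions on $W$, that $\pi$ is proper on $\{u\le cv\}$ for every $c<1$,
and that
\begin{equation}\label{eq:gap}
  \frac{\Delta v}{v}-\frac{\Delta u}{u}\ge\lambda
\end{equation}
for a constant $\lambda>0$. Then $W$ is empty.
\end{lemma}

\begin{proof}
Put $h=\log(u/v)$. From $\mathrm{div}(v^2\nabla e^h)=v\Delta u-u\Delta v$ we get
\[
  -\mathrm{div}(v^2\nabla h)\ge v^2(\lambda+|\nabla h|^2).
\]
Given a compact set $K'\subset W$ and $0<\epsilon<\lambda$, choose $\eta$ as in
\eqref{eq:type} for $K=\pi(K')$ and a ball containing $f(\pi(W))$, and lift it to $W$.
By the properness assumption, Lemma \ref{lem:hardy} applies and gives
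\[
  \lambda\int_Wv^2\eta^2\le\int_Wv^2|\nabla\eta|^2
  \le\epsilon\int_Wv^2\eta^2+C\epsilon .
\]
Here the integrals are finite, and $C$ depends only on $\sup v$ and the bound on the
fibres. Thus $\int_{K'}v^2\le C\epsilon/(\lambda-\epsilon)$. Letting $\epsilon\to0$,
we see that every compact subset of $W$ has zero volume.
\end{proof}

For the rest of this section, $\dim R=n-1$. A $\Cscr^2$ function on an open set in
$\R^n$ is \emph{strongly $(n-1)$-plurisubharmonic} if its Hessian has positive trace
on every hyperplane. The following sets are the $(n-1,0)$ sets of White \cite{W2}.

\begin{definition}
A relatively closed subset $Z$ of an open set in $\R^n$ \emph{satisfies the maximum
principle} if there is no point $x\in Z$ and strongly $(n-1)$-plurisubharmonic function
$\rho$ near $x$ such that $\rho|_Z$ has a local maximum at $x$.
\end{definition}

If $Z$ is such a set, $\rho$ is any $\Cscr^2$ function, and $\rho|_Z$ has a local
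maximum at a point $x$ where $\nabla\rho(x)\ne0$, then
\begin{equation}\label{eq:mp}
  \tr_{\nabla\rho(x)^\perp}\Hess_\rho(x)\le0 .
\end{equation}
Indeed, otherwise $e^{a\rho}$ would be strongly $(n-1)$-plurisubharmonic near $x$ for
large $a$. For $\rho=g(x')-x_n$, where $x=(x',x_n)$, inequality \eqref{eq:mp} reads
\begin{equation}\label{eq:Q}
  Q(g):=(1+|\nabla g|^2)\Delta g-\Hess_g(\nabla g,\nabla g)\le0 .
\end{equation}

A properly immersed minimal hypersurface satisfies the maximum principle. So does the
complement of a mean convex domain $\Omega$ with $\Cscr^2$ boundary. This is clear at
its interior points. At a local maximum $x\in b\Omega$ we have $\nabla\rho=c\,\bn$
with $c\ge0$, where $\bn$ is the inner normal of $\Omega$, and hence
\[
  0\ge\Delta_{b\Omega}\rho=\tr_{T_xb\Omega}\Hess_\rho+c\,(\nu_1+\cdots+\nu_{n-1})
  \ge\tr_{T_xb\Omega}\Hess_\rho .
\]

\begin{lemma}\label{lem:closure}
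Let $f$ be of subexponential type, let $U\subset\R^n$ be open, and let $R'$ be open
and closed in $f^{-1}(U)$. Then the closure $Z$ of $f(R')$ in $U$ satisfies the
maximum principle.
\end{lemma}

\begin{proof}
Suppose that $\rho$ violates the definition at $x\in Z$. After subtracting
$|\cdot-x|^4$ and adding a constant, we find a ball $B\Subset U$ centred at $x$ such
that $\rho$ is strongly $(n-1)$-plurisubharmonic near $\overline B$, $\rho(x)>1$, and
$\rho<1$ on $Z\cap bB$. The open set
\[
  W=\{z\in R': f(z)\in B,\ \rho(f(z))>1\}
\]
is nonempty. Take $u=1$ and $v=\rho\circ f$ on $W$. The sets $\{u\le cv\}$, $c<1$, are
closed in $R$, the function $v$ is bounded, and $\Delta v$ has a positive lower bound.
This contradicts Lemma \ref{lem:liouville}.
\end{proof}

The following proposition is the key step, and it holds for every $n\ge3$. It may be
compared with the stability of limit leaves of laminations, due to Meeks, P\'erez, and
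Ros \cite{MPR}. Here, however, the approaching hypersurface need not be embedded
or have locally bounded curvature, so we cannot produce a Jacobi field from
graphical sheets.

\begin{proposition}\label{prop:stable}
Let $f:R\to\R^n$ be a minimal hypersurface of subexponential type. Let
$\iota:N\to\R^n\setminus f(R)$ be a connected immersed $\Cscr^2$ hypersurface with
nonnegative mean curvature with respect to a unit normal field $\bn$.
Put $E(y,s)=\iota(y)+s\bn(y)$, and let $Y$ be the set of points $y\in N$ for which
$(y,0)$ lies in the closure of
\[
  \{(y',s)\in N\times(0,\infty):E(y',s)\in f(R)\}.
\]
If $Y\neq\varnothing$, then $Y=N$ and $N$ is a stable minimal hypersurface.
\end{proposition}

\begin{proof}
\emph{Step 1: $Y=N$ and $N$ is minimal.} This is Hopf's argument; compare the strong
barrier principle in \cite{W2}. Near a point of $Y$, write $N$ as a graph $x_n=g(x')$
in a small cylinder $U$, with $\bn$ pointing upwards. Then $Q(g)\ge0$. Since $f(R)$
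avoids the graph, Lemma \ref{lem:closure} shows that the closure $Z^+$ in $U$ of
$f(R)\cap U\cap\{x_n>g(x')\}$ satisfies the maximum principle. Locally, $Y$ corresponds
to the relatively closed set $Y'=\{x':(x',g(x'))\in Z^+\}$.

Suppose that the given point is not interior to $Y$. Then there is a closed ball
$\{|x'-c|\le r\}$ in the domain of $g$ which meets $Y'$ in a single point $q'$,
lying on its boundary. Set
\[
  b(x')=e^{-a|x'-c|^2}-e^{-ar^2}.
\]
We have $Q(g+\epsilon b)=Q(g)+\epsilon Lb+O(\epsilon^2)$, where $L$ is a linear elliptic
operator with continuous coefficients. Fix $a$ so large that $Lb(q')>0$. There is
then a ball $B\Subset U$ centred at $q=(q',g(q'))$ such that $Q(g+\epsilon b)>0$ on the
projection of $\overline B$ for all small $\epsilon>0$. On the compact set $Z^+\cap bB$
we have $g-x_n\le0$, and $b<0$ wherever equality holds. Hence, for small $\epsilon$,
the function $g+\epsilon b-x_n$ is negative there. As it vanishes at $q$, its maximum on
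$Z^+\cap\overline B$ is attained in $B$, contrary to \eqref{eq:Q}.

Thus $Y$ is open and closed, so $Y=N$. Now $g-x_n$ attains its maximum on $Z^+$ at every
point of the graph, and \eqref{eq:Q} gives $Q(g)=0$. Hence $N$ is minimal, and
in particular smooth.

\emph{Step 2: $N$ is stable.} Let $A$ be the second fundamental form of $N$, and
suppose that $N$ is unstable. Then there are $\theta\in(0,1)$, $\lambda>0$, and a smoothly
bounded domain $D\Subset N$ on which the first Dirichlet eigenfunction $\phi$ of
$\Delta_N+\theta|A|^2$ satisfies
\[
  \Delta_N\phi+\theta|A|^2\phi=2\lambda\phi,\qquad 0<\phi\le1\ \text{on }D,
  \qquad\phi=0\ \text{on }bD .
\]
For small $s_0>0$, the map $E$ is a local diffeomorphism near the compact set
$\overline D\times[0,s_0]$, so its fibres in this set have bounded cardinality. Define
\[
  W=\bigl\{(z,y,s)\in R\times D\times(0,s_0):
  f(z)=E(y,s),\ (s/s_0)^\theta<\phi(y)\bigr\},
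\]
and put $u=(s/s_0)^\theta$ and $v=\phi(y)$ on $W$. By Step 1, $W$ is nonempty.
The projection $\pi:W\to R$ is a local diffeomorphism with fibres of bounded
cardinality, and we give $W$ the pullback metric.

We check that $\pi$ is proper on $\{u\le cv\}$ for $c<1$. Let $(z_j,y_j,s_j)$ be a
sequence in this set with $z_j\to z\in R$. Passing to a subsequence, we have
$(y_j,s_j)\to(y,s)\in\overline D\times[0,s_0]$ and $f(z)=E(y,s)$. Since $f(R)$ avoids
$\iota(N)$, we have $s>0$. Hence $0<(s/s_0)^\theta\le c\phi(y)<1$, so $y\in D$ and
$s<s_0$. The limit therefore belongs to the same set.

It remains to verify \eqref{eq:gap}. Locally we regard $y$ and $s$ as functions on
$\R^n$, so that $s$ is the signed distance to $N$. Let $\sigma$ be the length of the
gradient of $s$ along $W$. This is the sine of the angle between the tangent
hyperplane of $W$ and $T_yN$. Below, $C$ denotes constants independent of $s_0$.
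Since $N$ is minimal,
\[
  \Delta_{\R^n}s=-\sum_j\frac{\nu_j}{1-s\nu_j}\le-s|A|^2+Cs^2 .
\]
If $e$ is a unit normal of $W$, its component orthogonal to $\bn(y)$ has length $\sigma$,
while $\bn(y)$ lies in the kernel of $\Hess_s$. By minimality of $W$,
\[
  \Delta_Ws=\Delta_{\R^n}s-\Hess_s(e,e)\le-s|A|^2+C(s^2+\sigma^2).
\]
For small $s_0$ it follows that
\begin{equation}\label{eq:u}
  -\frac{\Delta u}{u}=-\theta\frac{\Delta_Ws}{s}+\theta(1-\theta)\frac{\sigma^2}{s^2}
  \ge\theta|A|^2-Cs_0+\frac{\theta(1-\theta)}2\,\frac{\sigma^2}{s^2}.
\end{equation}
At $s=0$, the Euclidean Hessian of $\phi(y)$ has trace $\Delta_N\phi$ on $T_yN$. Since
$\phi$ is smooth on $\overline D$, we obtain $\Delta v\ge\Delta_N\phi-C(s+\sigma)$.
On $W$ we have $s/s_0\le u<v$, so $1/v<s_0/s$ and
\begin{equation}\label{eq:v}
  \frac{\Delta v}{v}\ge2\lambda-\theta|A|^2-Cs_0-Cs_0\frac{\sigma}{s}.
\end{equation}
Adding \eqref{eq:u} and \eqref{eq:v} and minimizing over $\sigma/s$ gives
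\[
  \frac{\Delta v}{v}-\frac{\Delta u}{u}\ge2\lambda-Cs_0-Cs_0^2\ge\lambda
\]
if $s_0$ is small enough. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

We now recall the \emph{stable Bernstein theorem}: for $3\le n\le7$, a complete,
connected, two-sided, stable minimal hypersurface immersed in $\R^n$ is a hyperplane.
For $n=3$ it is due to Fischer-Colbrie and Schoen \cite{FS}, do Carmo and Peng, and
Pogorelov. The cases $n=4,5,6,7$ are proved in \cite{CL}, \cite{CLMS}, \cite{Mazet},
and \cite{HLW}, respectively. By the usual blow-up argument (see \cite{HLW}),
it implies the estimate
\begin{equation}\label{eq:curv}
  |A|(x)\,\dist_\Sigma(x,b\Sigma)\le C_n
\end{equation}
for every compact two-sided stable minimal hypersurface $\Sigma$ with boundary in these
dimensions. The next lemma adapts the separation argument of \cite{HM} to nonsmooth
barriers.

\begin{lemma}\label{lem:separation}
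Let $3\le n\le7$, and let $Z,F\subset\R^n$ be disjoint closed sets satisfying the maximum
principle. Given $x_0\in Z$ and $x_1\in F$, there is a hyperplane $P$ meeting the segment
$[x_0,x_1]$ such that no path in $Z$ joins the two components of $\R^n\setminus P$.
\end{lemma}

\begin{proof}
Let $X=Z\cup F$, $G=\R^n\setminus X$, and $d=\dist(\cdot,X)$. The set $X$ satisfies the
maximum principle. We first show that every compact subset of $G$ lies in an open set
$G'\Subset G$ with smooth, strictly mean convex boundary; compare \cite{HL}.

The function $d$ is locally semiconcave on $G$, with $\Hess_d\le I/d$. By Alexandrov's
theorem and the identity $|\nabla d|=1$, at almost every $x\in G$ it has a second order
expansion whose Hessian annihilates $e=\nabla d(x)$. Fix such a point and put $t=d(x)$.
We have $d(y+te)\le t$ for all $y\in X$, with equality at $y=x-te\in X$. Let $\psi$ be the
second order Taylor polynomial of $d$ at $x$ minus $\epsilon|\cdot-x|^2$. Applying
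\eqref{eq:mp} to $\psi(\cdot+te)$ and letting $\epsilon\to0$ gives $\Delta d(x)\le0$.
Let $\mu$ be the least eigenvalue of $\Hess_d(x)$ on $e^\perp$. If $\Lambda$ is a
hyperplane and $\sigma$ is the length of the projection of $e$ to $\Lambda$, then
\[
  \tr_\Lambda\Hess_d\le\Delta d-\mu\sigma^2
  =(1-\sigma^2)\Delta d+\sigma^2(\Delta d-\mu)\le(n-2)\sigma^2/d .
\]
Consequently $\tr_\Lambda\Hess_{d^{-n}}\ge0$ almost everywhere. As $d^{-n}$ is locally
semiconvex, this also holds in the sense of distributions. The mollifications of the
exhaustion function $d^{-n}+|x|^2$ of $G$ are therefore strongly
$(n-1)$-plurisubharmonic on any given compact subset, and their regular sublevel sets
provide $G'$.

Choose a smooth function $\varphi$ on $\R^n$ equal to $0$ on $Z$ and to $1$ on $F$, and a
regular value $c\in(0,1)$. Let $O=\{\varphi<c\}$. Take balls $B_j$ centred at $x_0$, with
radii $r_j\to\infty$, whose boundaries are transverse to $bO$. Put
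$S_j=bO\cap\overline B_j$, and choose $G_j\supset S_j$ as in the first paragraph.
By the Federer--Fleming compactness theorem, there is a current $T_j$ of least mass among
the integral currents $[S_j]+\partial J$, where $J$ is an integral $n$-current supported
in $\overline G_j$. The support of a minimizer cannot touch a strictly mean convex
boundary \cite{W1}, and locally minimizing integral currents of codimension one
are smooth in the interior when $n\le7$ \cite[5.4.15]{Federer}. Hence
$\Sigma_j=\mathrm{supp}\,T_j\setminus bS_j$ is a smooth, oriented, stable minimal
hypersurface in $G$, which is closed in $\R^n\setminus bS_j$.

In $B_j$, the current $T_j$ is the boundary of the integer valued function $1_O+J$.
This function equals $1$ near $x_0$ and $0$ near $x_1$. Thus, for large $j$, there is a
point $y_j\in\Sigma_j\cap[x_0,x_1]$. By \eqref{eq:curv} we have $|A|\le C/r_j$ on the
geodesic ball of radius $r_j/4$ about $y_j$. After passing to a subsequence, the
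hypersurfaces $\Sigma_j$ therefore contain graphs over discs exhausting a hyperplane $P$
which meets $[x_0,x_1]$, and the graphing functions tend to zero locally uniformly.
A path joining the two sides of $P$ meets these graphs for large $j$, so it cannot
lie in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:type} and \ref{lem:closure}, the set $Z=\overline{f(R)}$ satisfies the
maximum principle. Let $\mathcal H$ be the convex hull of $f(R)$.

Assume first that $b\Omega$ is of class $\Cscr^2$. By Proposition \ref{prop:stable}, a
component of $b\Omega$ which meets $Z$ is a complete, two-sided, stable minimal
hypersurface, hence a hyperplane. The closed halfspace behind it is open and closed in
$\R^n\setminus\Omega$ and is disjoint from $\mathcal H$. Let $F$ be what remains of
$\R^n\setminus\Omega$ when these halfspaces are removed.

Assume next that $\Omega$ is a component of the complement of a properly immersed minimal
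hypersurface $M$. If $Z$ meets the image of a component of $M$, then Proposition
\ref{prop:stable} applies to a component of its unit normal bundle. That image is
therefore a hyperplane. It avoids the connected set $f(R)$, and hence also $\mathcal H$.
Let $F$ be the image of the remaining components of $M$.

In both cases $F$ is closed, satisfies the maximum principle, and is disjoint from $Z$.
Since $\mathcal H$ is connected, the inclusion $\mathcal H\subset\Omega$ will follow
from $\mathcal H\cap F=\varnothing$.

Suppose that $f(R)$ lies in a hyperplane, say $P=\{x_n=0\}$. If there were a point
$(c,0)\in P\setminus Z$, the function $nx_n^2-|x'-c|^2$ would violate \eqref{eq:mp} at a
nearest point of $Z$. Hence $Z=P$. Being convex and dense in $P$, the set $\mathcal H$
equals $P=Z$, so it avoids $F$.

Suppose now that $f(R)$ lies in no hyperplane. By the maximum principle for harmonic
functions, no nonzero linear function attains its supremum on $f(R)$, so $\mathcal H$ is
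open. If $x_1\in\mathcal H\cap F$, apply Lemma \ref{lem:separation} with any
$x_0\in f(R)$. As $f(R)$ is path connected, $\mathcal H$ lies in a closed halfspace whose
boundary meets $[x_0,x_1]\subset\mathcal H$. This contradicts openness, and so
$\mathcal H\subset\Omega$.

It remains to identify the open convex set $\mathcal H\ne\R^n$; for proper immersions
this was done in \cite{HM}. If $\mathcal H$ is neither a slab nor a halfspace, it has two
nonparallel supporting hyperplanes. In suitable Euclidean coordinates $(x_1,x_2,x'')$ we
then have $Z\subset\{x_1\ge2a|x_2|\}$ for some $a>0$. For $0<\epsilon\le1$ put
\[
  g(x_2,x'')=a\sqrt{1+x_2^2}-\epsilon\sqrt{1+|x''|^2}.
\]
On $Z$ we have $g-x_1\le a-x_1/2-\epsilon|x''|$. Hence $g-x_1$ attains its maximum on $Z$,
at a point where $x_1$ and $|x_2|$ are bounded independently of $\epsilon$. At that point
$Q(g)=a(1+x_2^2)^{-3/2}+O(\epsilon)$, which is positive for small $\epsilon$.
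This contradicts \eqref{eq:Q}.
\end{proof}

\section{Submanifolds of arbitrary codimension}\label{sec:codim}

Let $\Omega\subsetneq\R^n$ be $m$-convex with $\Cscr^2$ boundary, let $f:R\to\Omega$ be a
minimal immersion with $\dim R=m$, and let $d=\dist(\cdot,b\Omega)$. The function
$\ell=\log(d\circ f)$ is locally semiconcave. It is therefore twice differentiable almost
everywhere, and its distributional Laplacian is bounded above by its pointwise Laplacian.
For hypersurfaces and a minimal boundary, inequalities of the following kind were proved
in \cite{CM}. We use the same support functions, but we need the precise coefficients
when $d\kappa$ is small.

\begin{lemma}\label{lem:distance}
The following holds at almost every $z\in R$. Let $t=d(f(z))$, let $q\in b\Omega$ be a
nearest point to $f(z)$, and put $\xi=t\kappa(q)$. Then, for every $\beta\in\R$,
\begin{equation}\label{eq:distance}
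  -\Delta\ell\ge\beta|\nabla\ell|^2+\frac1{t^2}
  \min\Bigl\{\frac{\xi^2}{1+\xi},\ \max\Bigl\{\frac1m,\,1-\xi\Bigr\}-\beta\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=f(z)$, $e=(x-q)/t$, and $a_j=t\nu_j(q)\le1$. Assume first that $q$ is the only
nearest point and that all $a_j<1$. Then $d$ is of class $\Cscr^2$ near $x$, and the form
$-t\Hess_d(x)+(1-\beta)\,e\otimes e$ has the eigenvalues $b_j=a_j/(1-a_j)$ and $1-\beta$;
see \cite[Section 14.6]{GT}. Its trace on the tangent space of $R$ equals
$t^2(-\Delta\ell-\beta|\nabla\ell|^2)$, and it is at least
\[
  \min\{b_1+\cdots+b_m,\ b_1+\cdots+b_{m-1}+1-\beta\}.
\]
Since $b_j=a_j+a_j^2/(1-a_j)$ and $|a_j|\le\xi$ for $j\le m$, the $m$-convexity gives
\[
  b_1+\cdots+b_m\ge\frac{\xi^2}{1+\xi},\qquad b_1+\cdots+b_{m-1}\ge-a_m\ge-\xi .
\]
Moreover, $a_1+\cdots+a_{m-1}\ge-1$, and $a\mapsto a/(1-a)$ is convex and increasing.
Jensen's inequality yields $b_1+\cdots+b_{m-1}\ge-(m-1)/m$. This proves
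\eqref{eq:distance} in the present case.

In general, the above assumptions hold at $x-\tau e$ for $0<\tau<t$, and the function
$\tau+d(\cdot-\tau e)$ touches $d$ from above at $x$. If $d\circ f$ is twice
differentiable at $z$, we apply the eigenvalue estimates at $x-\tau e$ to this function
and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:codim}]
The hypotheses persist when $m$ is replaced by $k$, so we may assume that $k=m$.

(i) Suppose that $f:R\to\Omega$ is $p$-parabolic, and put $a=(p-2)/2$. Choose $A>0$
smaller than the left-hand side of \eqref{eq:nonflat}, and $\epsilon\in(0,1/4)$, such that
$(1-4\epsilon)A>a^2$. Fix $\delta>0$ for which $U=\{d\circ f<\delta\}$ is nonempty.
If $r_0$ is large, then $\kappa(q)^2\ge A/|f|^2$ at all points of $U$ with $|f|\ge r_0$.

We apply Lemma \ref{lem:distance} on $U$. Where $\xi\le\epsilon$, the choice
$\beta=1-2\epsilon$ makes the last term in \eqref{eq:distance} at least
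$(1-\epsilon)\kappa(q)^2$. Where $\xi>\epsilon$, the choice $\beta=1/(2m)$ makes it at
least the positive constant $\delta^{-2}\min\{\epsilon^2/2,1/(2m)\}$. After increasing
$r_0$, we thus have, almost everywhere on $U$ and with one of these two values of $\beta$,
\begin{equation}\label{eq:V}
  -\Delta\ell\ge V+\beta|\nabla\ell|^2,\qquad
  V=\frac{(1-3\epsilon)A}{\beta|f|^2}\,1_{\{|f|\ge r_0\}} .
\end{equation}
Taking $\beta=1-2\epsilon$ exactly where \eqref{eq:V} holds with this value makes
$\beta$ measurable.

We next make the potential positive also where $|f|<r_0$. Let $g\le0$ be a smooth
compactly supported function on $\R^n$ which equals $|x|^2-2r_0^2$ for $|x|\le r_0$.
For small $\tau>0$ set
\[
  h=\ell-\log\delta-\tau\,g\circ f,\qquad W=\{h<0\}.
\]
Then $\varnothing\ne W\subset U$. Since
$|\nabla\ell|^2\ge(1-\epsilon)|\nabla h|^2-\epsilon^{-1}\tau^2|\nabla(g\circ f)|^2$,
we have $-\Delta h\ge V_1+\beta_1|\nabla h|^2$ weakly on $W$, where
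\[
  \beta_1=(1-\epsilon)\beta\in\Bigl[\frac1{4m},1\Bigr],\qquad
  V_1=V+\tau\Delta(g\circ f)-\epsilon^{-1}\tau^2|\nabla(g\circ f)|^2 .
\]
Where $|f|<r_0$ we have $V_1\ge2m\tau-C\tau^2$. Elsewhere
$\beta_1V_1\ge((1-4\epsilon)A-C\tau)/|f|^2$, because $g$ has compact support.
Put $\varrho=\max\{|f|,r_0\}$. Fixing $\tau$ small enough, we obtain a constant $c>0$
such that
\begin{equation}\label{eq:lower}
  \beta_1V_1\ge a^2|\nabla\log\varrho|^2+2c\varrho^{-2}\quad\text{a.e.\ on }W.
\end{equation}

Let $\chi$ be as in the definition of $p$-parabolicity, and put
$\eta=\varrho^{-a}\chi^{p/2}$. Note that $\varrho^{-2}\eta^2=(\chi/\varrho)^p$ and
$|\nabla\log\varrho|\le1/\varrho$. Two applications of Young's inequality give
\begin{align*}
  |\nabla\eta|^2
  &\le\Bigl(a^2|\nabla\log\varrho|^2+\frac c2\varrho^{-2}\Bigr)\eta^2
     +C(\chi/\varrho)^{p-2}|\nabla\chi|^2\\
  &\le\bigl(a^2|\nabla\log\varrho|^2+c\varrho^{-2}\bigr)\eta^2+C'|\nabla\chi|^p,
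\end{align*}
with constants independent of $\chi$. By Lemma \ref{lem:hardy} with $\omega=1$,
and by \eqref{eq:lower},
\[
  c\int_W(\chi/\varrho)^p\le4mC'\int_R|\nabla\chi|^p .
\]
Require $\chi=1$ on a fixed compact subset of $W$ of positive volume. The left-hand side
then has a positive lower bound, while the right-hand side can be made arbitrarily small.
This contradiction proves (i).

(ii) In this case the same construction gives \eqref{eq:V} with $V$ equal to a positive
constant on $\{|f|\ge r_0\}$, and hence $V_1\ge c>0$ on $W$. Lemma \ref{lem:hardy} yields
$c\int_W\eta^2\le4m\int_W|\nabla\eta|^2$ for every compactly supported Lipschitz function
$\eta$ on $R$. This is incompatible with \eqref{eq:type} for $B=\R^n$, a compact set
$K\subset W$ of positive volume, and small $\epsilon$. By Lemma \ref{lem:type},
condition (b) cannot hold.
\end{proof}

\begin{remark}[The case $p=2$]\label{rem:p2}
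Taking $\beta=1/m$ in \eqref{eq:distance} shows that $(d\circ f)^{1/m}$ is superharmonic,
hence constant if $R$ is parabolic. The same is true for each translate of $f$ with image
in $\Omega$. Fix $o\in R$, and consider the set of points $x\in\Omega$ for which
$x+f(R)-f(o)\subset\Omega$. Together with $x$, this set contains the open ball of radius
$d(x)$ about $x$. It is therefore open and closed in $\Omega$, so it equals $\Omega$.
As $o$ is arbitrary, the closed group of translations preserving $\Omega$ contains the
connected set $f(R)-f(R)$, and hence a linear subspace of dimension $m$. At each boundary
point, at least $m$ principal curvatures then vanish, and $m$-convexity forces
$\kappa\equiv0$. In particular, for $n=3$, a domain with $\Cscr^2$ boundary which contains
a surface as in Theorem \ref{th:main} is itself a slab or a halfspace, since it
contains a plane.
\end{remark}

\begin{thebibliography}{99}

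\bibitem{BJP} G.~P. Bessa, L.~P. Jorge, and L.~F. Pessoa.
Half-space theorems for recurrent minimal and $H$-surfaces of $\R^3$.
\emph{Rev. Mat. Iberoam.} 40 (2024), 1609--1630.

\bibitem{BDG} E.~Bombieri, E.~De Giorgi, and E.~Giusti.
Minimal cones and the Bernstein problem. \emph{Invent. Math.} 7 (1969), 243--268.

\bibitem{Brooks} R.~Brooks.
A relation between growth and the spectrum of the Laplacian.
\emph{Math. Z.} 178 (1981), 501--508.

\bibitem{CL} O.~Chodosh and C.~Li.
Stable minimal hypersurfaces in $\R^4$. \emph{Acta Math.} 233 (2024), 1--31.

\bibitem{CLMS} O.~Chodosh, C.~Li, P.~Minter, and D.~Stryker.
Stable minimal hypersurfaces in $\R^5$. arXiv:2401.01492.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II.
Distance between minimal surfaces and flows. arXiv:2605.10589.

\bibitem{ER} J.~M. Espinar and H.~Rosenberg.
Frankel property and maximum principle at infinity for complete minimal hypersurfaces.
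arXiv:2211.06392.

\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{FS} D.~Fischer-Colbrie and R.~Schoen.
The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative
scalar curvature. \emph{Comm. Pure Appl. Math.} 33 (1980), 199--211.

\bibitem{F} F.~Forstneri\v c.
Domains without parabolic minimal submanifolds and weakly hyperbolic domains.
arXiv:2207.04689.

\bibitem{GLMM} E.~S. Gama, J.~H.~S. de Lira, L.~Mari, and A.~A. de Medeiros.
A barrier principle at infinity for varifolds with bounded mean curvature.
arXiv:2004.08946.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{HS} R.~Hardt and L.~Simon.
Area minimizing hypersurfaces with isolated singularities.
\emph{J. Reine Angew. Math.} 362 (1985), 102--129.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, Jr.
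$p$-convexity, $p$-plurisubharmonicity and the Levi problem.
\emph{Indiana Univ. Math. J.} 62 (2013), 149--169.

\bibitem{HM} D.~Hoffman and W.~H. Meeks III.
The strong halfspace theorem for minimal surfaces.
\emph{Invent. Math.} 101 (1990), 373--377.

\bibitem{HLW} H.~Hong, H.~Li, and G.~Wang.
The stable Bernstein theorem in $\R^7$. arXiv:2609.15720.

\bibitem{Mazet} L.~Mazet. Stable minimal hypersurfaces in $\R^6$. arXiv:2405.14676.

\bibitem{MPR} W.~H. Meeks III, J.~P\'erez, and A.~Ros.
Limit leaves of a CMC lamination are stable. arXiv:0801.4345.

\bibitem{Neel} R.~W. Neel. A martingale approach to minimal surfaces. arXiv:0805.0556.

\bibitem{Troyanov} M.~Troyanov.
Parabolicity of manifolds. \emph{Siberian Adv. Math.} 9 (1999), 125--150.

\bibitem{W1} B.~White.
The maximum principle for minimal varieties of arbitrary codimension.
\emph{Comm. Anal. Geom.} 18 (2010), 421--432.

\bibitem{W2} B.~White.
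Controlling area blow-up in minimal or bounded mean curvature varieties.
\emph{J. Differential Geom.} 102 (2016), 501--535.

\end{thebibliography}
\end{document}
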